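# Survival Times of Dryland Vegetation Bands under Pulsed Precipitation

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the pulsed-precipitation model of Gandhi, Liu and Silber suggest that vegetation bands collapse under random storms when mean rainfall is low, and that deeper, rarer storms bring collapse sooner. We determine the fate and the lifetime of bands in this nonlinear spatial model analytically. Below the rainfall level at which bare soil becomes stable, 10.95 cm/year for the default parameters, every pattern collapses almost surely. Above it, vegetation persists. When dry seasons are short, we find a second threshold, between 2.66 and 2.78 cm/year. Below it the mean survival time is uniformly bounded. Above it the longest mean survival time is $\exp(\Theta(1/h_0))$, where $h_0$ is the mean storm depth, provided that runoff travels sufficiently far compared with seeds. For shallower storms the survival time is bounded again. Survival is therefore not monotone in storm depth, and its maximum is $\exp(\Theta(\delta^{-1/2}))$, where $\delta$ is the seed dispersal coefficient.

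## 1 Introduction

Early aerial surveys of the Horn of Africa revealed hillslopes striped with dense vegetation and bare ground [1]. Each band intercepts storm runoff from the ground above it. Mathematical models indicate that this lets vegetation live on less rain than a uniform cover would need [2, 3]. The rain comes in a few unpredictable storms, however, so it is natural to ask how long a band can last.

Gandhi, Liu and Silber [4] introduced a model suited to this question. Storms are instantaneous, nonlocal kicks to the soil water, and a reaction-diffusion system governs the time between them. They derived the mean annual precipitation $\mathrm{MAP}_c$ at which bare soil changes linear stability under periodic rain. In their simulations at 8 cm/year, below $\mathrm{MAP}_c$, bands persisted under periodic storms and collapsed under random ones. Mean survival times fell as the mean storm depth rose from 0.4 to 2 cm.

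The closest later work is by Gandhi, Oline and Silber [5]. For a version with saturating uptake, they computed linear stability boundaries of the uniform states under random storms and compared them with simulations. Intermittent rain and noise have been studied in other vegetation models [6–8], and deterministic extinction criteria are known for a nonlocal Klausmeier model [9]. We know of no earlier proof, for the pulsed-precipitation model, that bands exist, that they must collapse, or of how long they live.

We address all three questions. We show that $\mathrm{MAP}_c$ is a global threshold under random storms, for any pattern and any seasonality. We then bound the survival time above and below, with matching orders in the exponent. The bounds confirm the trend with storm depth seen in [4], and show that it reverses for shallow storms. They also identify a second, much lower rainfall threshold, which is not visible in the linear stability of bare soil.

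Several ideas come from elsewhere. Logarithmic Lyapunov functions are standard in stochastic persistence and extinction theory [10, 11]. Exponentially long residence near an attractor is the Freidlin–Wentzell mechanism [12]. Our stable band is a transition-layer solution of a shadow system, in the tradition of [13, 14]. The distinction between a fold and a Maxwell point in desertification is discussed in [15].

Section 2 recalls the model, states the results and bounds the kick. Section 3 constructs a stable band under steady rainfall. Section 4 treats stochastic rainfall, and Section 5 discusses the scope of the results. The appendices evaluate the thresholds and treat the case without seed dispersal.

## 2 Pulsed-Precipitation Model

This section presents the dimensionless model of [4] and its rainfall process. It then gives our main results and the estimates on a single storm that underlie them.

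### 2.1 Flow and kick

Soil water $w$ and biomass $b$ are defined on a periodic domain of length $L$, with $x$ increasing uphill. Between storms,

$$
w_\tau=-a(b)w,\qquad b_\tau=\delta b_{xx}+\beta(b)w-b, \tag{1}
$$

where $a(b)=\sigma+\gamma b$ and $\beta(b)=b(1-b/\kappa)$. As in [4], soil water does not diffuse. A storm of depth $h$ leaves $b$ unchanged and adds to $w$ the kick

$$
\Omega(x)=\alpha\,\iota(x)\int_x^\infty \mathbf 1\Big\{\int_x^y\iota<h\nu(y)\Big\}\frac{dy}{\nu(y)},\qquad
\iota=\frac{b+f}{b+1},\quad \nu=\frac1{1+\eta b}. \tag{2}
$$

Here $\iota$ is the infiltration rate and $\nu$ is the overland flow speed. We have $\delta\ge0$ and $0<f<1$, and the other parameters are positive. The *default parameters* of [4] are

$$
\sigma=0.75,\quad \gamma=\alpha=0.25,\quad \kappa=40,\quad f=0.1,\quad \eta=2,
$$

with depth measured in centimeters. We treat $\delta$, which is $0.0002$ in [4], as variable.

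Initial states are measurable, with $0\le w\le 1/f$ and $0\le b\le\kappa$, and $b$ is continuous if $\delta>0$. Solutions are global and keep $w\ge0$ and $0\le b\le\kappa$. We write $\|\cdot\|$ for the supremum norm and $\langle\cdot\rangle$ for the spatial mean.

### 2.2 Precipitation model

Each period $\tau_p$, by default $1.825$, consists of a rainy season and a dry season of length $\tau_d\in[0,\tau_p]$. Year-round rain has $\tau_d=0$. If $\tau_d=\tau_p$, a season's storms fall together.

Storm times $\tau_i$ form a Poisson process within each rainy season, with mean number $p\tau_p/(\alpha h_0)$. The depths are $h_i=h_0\xi_i$, where the $\xi_i\ge 0$ are independent copies of a variable with mean one and a finite exponential moment. In [4] they are exponential. We assume $h_0\le\bar h$ for an arbitrary fixed $\bar h$.

Thus $p$ sets the mean rainfall, and $h_0$ sets its variability. For the default parameters, $\mathrm{MAP}=14.6\,p$ cm/year. The threshold $\mathrm{MAP}_c$ corresponds to $p=\sigma$.

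Constants $c,C>0$ may change from line to line. They may depend on the fixed parameters, including $p$ and the collapse level $\varepsilon$ below. They do not depend on $h_0$, $\delta$, $L$, $\tau_d$ or the initial state.

Let $S(\tau)=\alpha\sum_{\tau_i\le\tau}h_i$ be the cumulative rain, and let $\Delta S(t)$ be its increment over time $t$ from any given starting time. Then $|\mathbb E\Delta S(t)-pt|\le p\tau_d$. For small $|\theta|$ and $t\ge1$, the compound Poisson formula gives

$$
\mathbb E\exp\big(\theta(\Delta S(t)-\mathbb E\Delta S(t))/h_0\big)\le \exp(C\theta^2t/h_0).
$$

Doob's inequality then yields

$$
\mathbb P\Big(\sup_{t'\le t}|\Delta S(t')-\mathbb E\Delta S(t')|\ge y\Big)\le2\exp\Big(-\frac{c\min(y,y^2/t)}{h_0}\Big). \tag{3}
$$

Similarly, the number of storms in that time exceeds $2p(t+\tau_p)/(\alpha h_0)$ with probability at most $e^{-c/h_0}$.

### 2.3 Rainfall thresholds and survival times

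Our first result determines the eventual fate of any pattern.

**Theorem 1.** *Let $\delta>0$ and $b(\cdot,0)\not\equiv0$. For any $L$, $h_0$ and $\tau_d$, almost surely,*

$$
\lim_{\tau\to\infty}\frac{\log\|b(\tau)\|}{\tau}=\frac p\sigma-1\quad\text{if }p<\sigma,
\qquad
\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\langle b\rangle\ge c\quad\text{if }p>\sigma .
$$

To measure survival, fix $\varepsilon>0$ and set

$$
T^-=\inf\{\tau:\langle b(\tau)\rangle<\varepsilon\},\qquad T^+=\sup\{\tau:\|b(\tau)\|\ge\varepsilon\},
$$

with $\sup\emptyset=0$. The survival time in [4] is the start of the first decade during which $\langle b\rangle<0.2$. For $\varepsilon=0.2$ it lies between $T^-$ and $T^+$. We bound $T^+$ from above and $T^-$ from below.

The lower thresholds are defined through

$$
g(b)=\frac{\iota(b)(1-b/\kappa)}{a(b)},\qquad
m_F=\frac1{\max g},\qquad
m_M=\min_{0<B\le\kappa}\frac{B^2}{2\int_0^B b\,g(b)\,db}.
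$$

The *fold* and *Maxwell* rainfalls are $p_F=fm_F$ and $p_M=fm_M$. Our construction of bands assumes

$$
g'(0)>0,\qquad m_M<4\sigma m_F. \tag{H}
$$

Let $b_M$ be the minimizer that defines $m_M$, and let

$$
\phi=\frac{p/m_M-f}{\iota(b_M)-f}.
$$

These will be the height of the band and the fraction of ground it covers. Finally, put

$$
G(B)=\int_0^1\sup\Big\{\frac1{\iota(b)\nu(b)}:0\le b\le B,\ \nu(b)>u\Big\}du,
$$

$$
\frac1{p_0}=\sup_{0\le b\le B\le\kappa}G(B)\Big(1-\frac B\kappa\Big)\frac{\iota(b)}{a(b)} .
$$

Note that $1/f\le G(B)\le(1+\eta B)/f$, so $p_0\le p_F$.

For the default parameters, Appendix A shows that (H) holds and that $p_0=p_F$. This value corresponds to 2.66 cm/year, and $p_M$ corresponds to less than 2.78 cm/year. At 8 cm/year, $\phi b_M>0.2$.

**Theorem 2.** *Let $p<\sigma$. Parts (a)–(c) hold for all $\delta\ge0$, all $L$ and all initial states.*

*(a) For any seasonality, $\mathbb ET^+\le e^{C/h_0}$.*

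*(b) For any seasonality, $\mathbb ET^+\le C$ if $h_0\le c\sqrt\delta$.*

*(c) If $p<p_0$ and $\tau_d\le c$, then $\mathbb ET^+\le C$.*

*(d) Assume (H), $p>p_M$ and $\varepsilon<\phi b_M$. For each sufficiently large $\Lambda$ there is $c_\Lambda>0$ with the following property. If $\delta>0$, $L=\Lambda\sqrt\delta$, $\tau_d\le c_\Lambda$ and $L/c_\Lambda\le h_0\le c_\Lambda$, then some single-band initial state has*

$$
\mathbb ET^-\ge e^{c_\Lambda/h_0}.
$$

*If instead storms of depth $h_0$ fall at regular intervals $\alpha h_0/p$, the same state has $T^-=\infty$.*

Let $\mathcal T(h_0,\delta)$ be the supremum of the mean survival time over $L$ and the initial state, using either $T^-$ or $T^+$. Fixing one $\Lambda$ in (d) and combining it with (a) and (b) gives the following law.

**Corollary.** *Assume (H), $p_M<p<\sigma$, $\varepsilon<\phi b_M$ and $\tau_d\le c$. For all sufficiently small $\delta>0$,*

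$$
\mathcal T\le C\quad\text{for }h_0\le c\sqrt\delta,\qquad\quad
\log\mathcal T\asymp\frac1{h_0}\quad\text{for }C\sqrt\delta\le h_0\le c .
$$

*Moreover, $\sup_{h_0\le\bar h}\log\mathcal T\asymp\delta^{-1/2}$. In particular, $\mathcal T$ is not monotone in $h_0$.*

Without seed dispersal, a case also simulated in [4], the lower bound extends down to $p_F$. It also extends to any band spacing and, at moderate rainfall, to any seasonality.

**Theorem 3.** *Let $\delta=0$, $p<\sigma$ and $L=\varrho h_0$, with $\varrho>0$ fixed. Suppose that one of the following holds.*

*(i) $g'(0)>0$, $p>p_F$, and $\tau_d$ is sufficiently small.*

*(ii) The parameters are the defaults and $p\ge0.42$ (about 6.1 cm/year), with $\tau_d$ arbitrary.*

*Then, for sufficiently small $\varepsilon$ and $h_0$, some single band has $\mathbb ET^-\ge e^{c/h_0}$, with $c$ depending on $\varrho$.*

For the default parameters, $\delta=0$ and short dry seasons, $p_F$ is therefore exactly the boundary between bounded and exponentially long survival.

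### 2.4 Bounds on the soil water kick

**Lemma 1.** *Let $0\le b\le B\le\kappa$. A storm of depth $h$ satisfies:*

1. $\langle\Omega\rangle=\alpha h$.
2. $\Omega(x)\le\alpha h\,\iota(x)G(B)$.
3. $|\Omega(x)-\alpha h\,\iota(x)/\langle\iota\rangle|\le\alpha(1+\eta\kappa)L$.
4. $\Omega(x)\le\alpha h(1+Ch\|b_x\|)$.
5. *If $b$ vanishes outside a fraction $\vartheta$ of the domain, then $|\Omega(x)-\alpha h\,\iota(x)/f|\le C\vartheta(L+h)$.*

*Proof.* For fixed $y$, the integral of $\iota(x)$ over those $x<y$ allowed by the indicator in (2) is $h\nu(y)$. Fubini's theorem gives item 1.

For item 3, fold the integral in (2) onto one period. The number of periodic copies of $y$ that contribute differs from $h\nu(y)/(L\langle\iota\rangle)$ by at most one, and $\int_0^L dy/\nu\le(1+\eta\kappa)L$.

For the remaining items, substitute $u=h^{-1}\int_x^y\iota$ to obtain

$$
\Omega(x)=\alpha h\,\iota(x)\int_0^1\frac{\mathbf 1\{u<\nu(y)\}}{\iota(y)\nu(y)}\,du,\qquad 0\le y-x\le h/f. \tag{4}
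$$

Item 2 is immediate.

Over the range of $y$ in (4), $\iota$ and $\nu$ stay within a factor $e^{Ch\|b_x\|}$ of their values at $x$. Hence $\Omega\le\alpha h\,e^{3Ch\|b_x\|}$. Together with $\Omega\le\alpha hG(\kappa)$, this gives item 4.

In item 5, the integrand of (4) is bounded. It equals $1/f$ except on a set of $u$ of measure at most $\vartheta(L+h/f)/h$. ∎

## 3 Steady Rainfall

We first study an idealized limit with many small storms whose runoff crosses many bands. We construct a band in Section 3.1 and prove its stability in Section 3.2. Section 4.3 transfers this to the actual model.

Replace the rain by its mean and the kick by the approximation in Lemma 1(3). With $x$ measured in units of $\sqrt\delta$, the domain has length $\Lambda$ and

$$
w_\tau=\frac{p\,\iota(b)}{\langle\iota(b)\rangle}-a(b)w,\qquad b_\tau=b_{xx}+\beta(b)w-b. \tag{5}
$$

**Proposition 1.** *Assume (H) and $p_M<p<\sigma$. For all large $\Lambda$, system (5) has a single-band steady state, and $\langle b\rangle\to\phi b_M$ as $\Lambda\to\infty$. Zero is an algebraically simple eigenvalue of its linearization. The rest of the spectrum lies in $\operatorname{Re}\lambda\le-c_\Lambda<0$.*

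### 3.1 Nonlinear patterns

Steady states have $w=W(b):=m\iota(b)/a(b)$, where

$$
b''+F(b,m)=0,\qquad F=b\,(mg(b)-1),\qquad m\langle\iota(b)\rangle=p .
$$

The equation $mg(b)=1$ is quadratic in $b$, and $g'(0)>0$. So for $m_F<m<\sigma/f$ it has two simple roots $0<b_-<b_+<\kappa$. The derivative $F_b$ is negative at $0$ and at $b_+$.

Let $U(b,m)=\int_0^bF$. The quantity $U(b_+(m),m)$ has derivative $\int_0^{b_+}bg>0$ with respect to $m$. It is negative near $m_F$ and positive near $\sigma/f$. Its unique zero is $m_M$, and $b_+(m_M)=b_M$. At $m=m_M$ there is an increasing front $b_\infty(x)$ from $0$ to $b_M$, which we center by $b_\infty(0)=b_-$.

We have $\phi>0$ because $p>p_M$. We have $\phi<1$ because

$$
p<\sigma<\frac{a(b_M)}{1-b_M/\kappa}=m_M\iota(b_M).
$$

Given small $E_0,E_1>0$, choose $m$ near $m_M$ with $U(b_+,m)=E_1-E_0$. Consider the periodic orbit $\tfrac12b'^2+U=-E_0$ around $b_-$. Its turning points are at distances of order $\sqrt{E_0}$ from $0$ and $\sqrt{E_1}$ from $b_+$.

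Write its increasing half-period as $I=[-\ell_0,\ell_1]$, with $b(0)=b_-$. Passage near the two saddles gives

$$
\ell_j=(1+o(1))\frac{\log(1/E_j)}{2\omega_j},\qquad \omega_0^2=-F_b(0,m_M),\quad\omega_1^2=-F_b(b_M,m_M).
$$

Set $E_j=e^{-\omega_j\Lambda y_j}$. As $\Lambda\to\infty$, locally uniformly for $y_0,y_1>0$,

$$
\Big(\frac{2(\ell_0+\ell_1)}\Lambda,\ m\langle\iota\rangle\Big)\longrightarrow
\Big(y_0+y_1,\ m_M\frac{y_0f+y_1\iota(b_M)}{y_0+y_1}\Big).
$$

The limit map is a local diffeomorphism that sends $(1-\phi,\phi)$ to $(1,p)$. By Brouwer degree, the left side takes the value $(1,p)$ for every large $\Lambda$, at a point tending to $(1-\phi,\phi)$.

This is the required steady state. It satisfies $m\to m_M$, $2\ell_1/\Lambda\to\phi$, and $b\to b_\infty$ locally with derivatives. In addition,

$$
b''(-\ell_0),\ b''(\ell_1)=O(e^{-c\Lambda}),\qquad \int_{-\ell_0}^0b+\int_0^{\ell_1}(b_+-b)\le C. \tag{6}
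$$

The last bound holds because $\int_I|F|=\int_I|b''|=2b'(0)$ is bounded and $F$ has simple zeros.

### 3.2 Linear stability

The linearization $\mathcal A$ acts on $L^2\times L^2$. It consists of $\partial_x^2$ in the biomass component plus an operator bounded uniformly in $\Lambda$. It is therefore sectorial, and its eigenvalues with $\operatorname{Re}\lambda\ge0$ are bounded uniformly in $\Lambda$.

For $\operatorname{Re}\lambda>-\sigma$, the water perturbation can be expressed through the biomass perturbation $v$ as $(aW'v-\iota\mu)/(\lambda+a)$, where

$$
\mu=\frac{m\langle\iota'(b)v\rangle}{\langle\iota(b)\rangle}.
$$

Primes on $W$ and $\iota$ denote derivatives in $b$. The eigenvalue problem becomes

$$
v''-Qv=\mu\psi,\qquad Q=\lambda q-F_b,\quad q=1+\frac{\beta W'}{\lambda+a},\quad\psi=\frac{\beta\iota}{\lambda+a}. \tag{7}
$$

This problem is Fredholm of index zero, so the spectrum in $\operatorname{Re}\lambda>-\sigma$ consists of isolated eigenvalues. It suffices to examine $\operatorname{Re}\lambda\ge0$.

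Since $W'\ge-\gamma W/a$, $\beta W=bmg$ and $a^2\ge4\sigma\gamma b$,

$$
\frac{\beta W'}a\ge-\frac{\gamma b\,mg}{a^2}\ge-\frac m{4\sigma m_F}\ge-1+c,
$$

where the last step uses (H). For $\operatorname{Re}\lambda\ge0$ it follows that

$$
\frac{\operatorname{Im}(\lambda q)}{\operatorname{Im}\lambda}=1+\frac{a\beta W'}{|\lambda+a|^2}\ge c\quad(\lambda\notin\mathbb R),\qquad q\ge c\quad(\lambda\in\mathbb R). \tag{8}
$$

We split perturbations into parts that are odd and even about the center of the band.

**Odd perturbations.** Here $\mu=0$ and $v$ vanishes at the ends of $I$. The operator $\partial_x^2+F_b$ with these boundary conditions has the positive null function $b'$, so it is nonpositive.

Multiplying (7) by $\bar v$ shows that $\lambda\int_I q|v|^2$ is real and nonpositive. By (8), $\lambda=0$ and $v$ is a multiple of $b'$. A generalized eigenvector would require $(\partial_x^2+F_b)v_1=q\,b'$ with $q$ evaluated at $\lambda=0$. This is impossible because $\int_Iq\,b'^2>0$.

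**Even perturbations.** Here $v'=0$ at the ends of $I$. Suppose that eigenvalues with $\operatorname{Re}\lambda\ge0$ exist along a sequence $\Lambda\to\infty$. Normalize $\|v\|=1$ and pass to a subsequence on which $\lambda$ and $\mu$ converge. We reach a contradiction in four steps.

*Step 1: $\mu\to0$.* Let $Q_+,\psi_+$ denote the coefficients at $b=b_+$, and $Q_-,\psi_-$ those at $b=0$. Then $\psi_-=0$, and the limits of $Q_\pm$ lie outside $(-\infty,0]$ by (8).

Along points of $I$ tending to $\pm\infty$, translates of $v$ converge to a bounded solution on $\mathbb R$ of $v''-Q_\pm v=\mu\psi_\pm$. The only such solution is the constant $-\mu\psi_\pm/Q_\pm$. Inserting this in the definition of $\mu$ gives, in the limit,

$$
\mu\Big(1+\varkappa\frac{\psi_+}{Q_+}\Big)=0,\qquad \varkappa=\frac{\phi\,\iota'(b_M)m_M^2}{p}>0 .
$$

At $b=b_M$,

$$
(\lambda+a)(Q_++\varkappa\psi_+)=\lambda^2+(a+\beta W'-F_b)\lambda-aF_b+\varkappa\beta\iota .
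$$

All coefficients are positive, so there is no root with $\operatorname{Re}\lambda\ge0$. Hence $\mu\to0$.

*Step 2: $\lambda\to0$.* By Step 1, $v$ becomes small far from $x=0$, so its maximum stays in a bounded window. A subsequence converges locally in $C^1$ to a nonzero bounded solution of $v''=Qv$ along the front $b_\infty$. This solution decays exponentially because $Q_\pm\notin(-\infty,0]$.

On $\mathbb R$, the operator $\partial_x^2+F_b(b_\infty)$ is nonpositive, with kernel spanned by $b_\infty'$. The argument used for odd perturbations shows that $\lambda\to0$ and that the limit is a multiple of $b_\infty'$. Rescale $v$ so that $v\to b_\infty'$.

*Step 3: $\Lambda\mu$ has a positive limit.* For large fixed $R$ and all large $\Lambda$, $\operatorname{Re}Q\ge c$ on $|x|\ge R$. On $[R,\ell_1]$, the function $z=v+\mu\psi_+/Q_+$ satisfies

$$
z''-Qz=\mu\,(\psi-Q\psi_+/Q_+).
$$

By (6), the right side has $L^1$ norm $O(|\mu|)$. Integrating the inequality $|z|''\ge c|z|-|z''-Qz|$ gives

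$$
\int_R^{\ell_1}|z|\le C(|v'(R)|+|\mu|).
$$

The analogous estimate holds for $v$ itself on $[-\ell_0,-R]$. Letting $\Lambda\to\infty$ and then $R\to\infty$, we obtain

$$
\int_I\iota'(b)v+\mu\frac{\psi_+}{Q_+}\frac\Lambda2\big(\phi\,\iota'(b_M)+o(1)\big)\longrightarrow\int_{\mathbb R}\iota'(b_\infty)b_\infty'=\iota(b_M)-f>0 .
$$

The first term equals $\Lambda\mu\langle\iota\rangle/(2m)$, and $\psi_+/Q_+$ has a positive limit. This proves the claim.

*Step 4: $\Lambda\lambda$ has a negative limit.* Multiply (7) by $b'$ and integrate over $I$. The only boundary term is $[b''v]$, so (6) gives

$$
\lambda\int_Iq\,v\,b'+\mu\int_I\psi\,b'=O(e^{-c\Lambda}).
$$

The function $v$ is uniformly bounded, and $b'$ has uniformly small tails in $L^1$. The two integrals therefore converge to $\int_{\mathbb R} q\,b_\infty'^2>0$ and $\int_0^{b_M}(\beta\iota/a)\,db>0$. By Step 3, $\Lambda\lambda$ has a negative limit. This contradicts $\operatorname{Re}\lambda\ge0$ and proves Proposition 1. ∎

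**Nonlinear attraction.** Fix a large $\Lambda$. Let $\mathcal O$ be the set of translates of the steady state $z_*$, and measure distances in $X=L^2\times H^1$. The nonlinearity of (5) is smooth from a neighborhood of $\mathcal O$ in $X$ into $L^2\times L^2$. Hence the time-$t$ maps $\mathcal S_t$ are smooth near $\mathcal O$ [16, Chapter 3].

Let $\Pi$ be the spectral projection onto $\partial_xz_*$. Choose $t_0\ge1$ so that $e^{t_0\mathcal A}(1-\Pi)$ has norm at most $1/8$ on $X$. For a perturbation $z$ of size at most $r$,

$$
\mathcal S_{t_0}(z_*+z)=z_*+\Pi z+e^{t_0\mathcal A}(1-\Pi)z+O(r^2).
$$

The state $z_*+\Pi z$ is within $O(r^2)$ of a translate of $z_*$. Thus, for all small $r$ and $0\le t\le t_0$,

$$
\operatorname{dist}(z_0,\mathcal O)\le r\ \Longrightarrow\ \operatorname{dist}(\mathcal S_{t_0}z_0,\mathcal O)\le \frac r4,\quad \operatorname{dist}(\mathcal S_tz_0,\mathcal O)\le C_\Lambda r. \tag{9}
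$$

## 4 Stochastic Rainfall

We now return to (1)–(2) with random storms. Section 4.1 proves Theorems 1 and 2(a). Section 4.2 treats the two regimes of rapid collapse, and Section 4.3 proves the lower bound.

### 4.1 Irreversible collapse and persistence

The upper bounds all use the functional

$$
V=\log\|b\|+\|w\|/\sigma .
$$

During a dry interval of length $t$, $\|w\|$ decreases by at least the factor $e^{-\sigma t}$. By the maximum principle, $\log\|b\|$ increases by at most $\|w\|(1-e^{-\sigma t})/\sigma-t$, with $\|w\|$ taken at the start of the interval. Hence

$$
V(\tau+t)-V(\tau)\le\frac1\sigma\sum_{\tau<\tau_i\le\tau+t}\|\Omega_i\|-t. \tag{10}
$$

Lemma 1(2) also gives

$$
\|w(\tau+t)\|\le e^{-\sigma t}\|w(\tau)\|+G(\kappa)\int_{(\tau,\tau+t]}e^{-\sigma(\tau+t-s)}dS(s). \tag{11}
$$

The next lemma reduces permanent collapse to a single finite-time event.

**Lemma 2.** *Let $p<\sigma$. There are constants $K$ and $v_0$ with the following property. Suppose that, for some $t_1\ge1$, $K'$ and $\pi_0>0$, from every time $\tau$ and every state with $\|w(\tau)\|\le K$,*

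$$
\mathbb P\big(V(\tau+t_1)\le v_0\ \text{ and }\ \|w(\tau+t_1)\|\le K'\big)\ge\pi_0. \tag{12}
$$

*Then $\mathbb ET^+\le C/\pi_0$, with $C$ depending also on $t_1$ and $K'$. Moreover, $\|b\|\to0$ exponentially, almost surely.*

*Proof.* Since $\iota(B)G(B)\to1$ as $B\to0$, we can choose $B_1<\varepsilon$ so that $G_1=\iota(B_1)G(B_1)$ satisfies $G_1p<\sigma$. Put $\theta=(1-G_1p/\sigma)/2$. From a given starting time, let

$$
\zeta=\inf\{t:\ G_1\Delta S(t)/\sigma-(1-\theta)t>K_1\}.
$$

Summing (3) over unit intervals gives $\mathbb P(n\le\zeta<\infty)\le Ce^{-c(n+K_1)}$ for large $K_1$. Fix $K_1$ so that $\mathbb P(\zeta<\infty)\le1/2$, and set $v_0=\log B_1-K_1-1$.

Suppose $V\le v_0$ at the starting time and $\zeta=\infty$. As long as $\|b\|\le B_1$, inequality (10) and Lemma 1(2) give

$$
\log\|b\|\le V\le\log B_1-1-\theta t .
$$

By continuity this holds forever, so the collapse is permanent.

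Next we estimate the time needed to reach such a state. The last term in (11) has mean at most some $C_0$, independent of $t$. We can therefore fix $K$ so that the expected change of $\|w\|$ over any step $t_1\ge1$ is at most

$$
-1+(C_0+1)\mathbf 1\{\|w\|\le K\}.
$$

Observe the process at multiples of $t_1$, and call the event in (12) a success. Before the first success, the expected number of observations with $\|w\|\le K$ is at most $1/\pi_0$. Optional stopping bounds the expected number of steps to that success by $\|w(0)\|+(C_0+1)/\pi_0$.

After a success, the collapse is permanent with probability at least $1/2$. Otherwise we restart at the first observation after $\zeta$. By (11), the exponential tail of $\zeta$ and the Cauchy–Schwarz inequality, both the elapsed time and the restarting value of $\|w\|$ have bounded expectation on $\{\zeta<\infty\}$.

Each round thus has expected length at most $C/\pi_0$, and the expected number of rounds is at most two. ∎

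**Proof of Theorem 2(a).** Take $t_1\ge1$ with $\log\kappa+K/\sigma-t_1\le v_0$. By (10), a drought of length $t_1$ produces a success with $K'=K$. Its probability is at least $\exp(-p(t_1+\tau_p)/(\alpha h_0))$. Lemma 2 applies. ∎

**Proof of Theorem 1.** Almost surely $S(\tau)/\tau\to p$. By (11) and the ergodic theorem, $\|w(\tau)\|=o(\tau)$ and $\limsup\tau^{-1}\int_0^\tau\|w\|^2\le C$.

For $\tau>0$ the biomass is positive, so we may define $H=\langle\sigma\log b+\gamma b+w\rangle$. Between storms,

$$
H'=\sigma\delta\Big\langle\frac{b_x^2}{b^2}\Big\rangle-\Big\langle a(b)\Big(1+\frac{wb}\kappa\Big)\Big\rangle\ \ge\ -\sigma-C(1+\|w\|)\langle b\rangle .
$$

At a storm, $H$ increases by $\alpha h_i$, by Lemma 1(1). Also $H\le\sigma\log\|b\|+\gamma\kappa+\|w\|$. Therefore

$$
\sigma\log\|b(\tau)\|\ge(p-\sigma)\tau-C\int_1^\tau(1+\|w\|)\langle b\rangle-o(\tau). \tag{13}
$$

If $p<\sigma$, then $\|b\|$ decays exponentially by Lemma 2 and the drought estimate above. The integral in (13) is bounded, which gives the lower bound on the rate. Lemma 1(2) now gives $\|\Omega_i\|\le(1+o(1))\alpha h_i$, and (10) supplies the matching upper bound.

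If $p>\sigma$, the left side of (13) is bounded above. The time average of $(1+\|w\|)\langle b\rangle$ therefore has lower limit at least $(p-\sigma)/C$. The Cauchy–Schwarz inequality and $\langle b\rangle^2\le\kappa\langle b\rangle$ finish the proof. ∎

### 4.2 Rapid collapse for shallow storms or low rainfall

In both regimes we verify (12) with $t_1$, $K'$ and $\pi_0$ independent of $h_0$, $\delta$ and $L$. We start the clock at a state with $\|w\|\le K$.

**Proof of Theorem 2(b).** Fix $p'\in(p,\sigma)$. Choose $K_2$ so that $S(1)\le K_2$ with probability at least $0.9$. Using (3), choose $t_1$ so large that $S(t_1)\le p't_1$ with probability at least $0.9$, and also

$$
\log\kappa+\frac{K+G(\kappa)K_2+1}{\sigma}-\Big(1-\frac{p'}\sigma\Big)t_1\le v_0 .
$$

By Markov's inequality, $\alpha\sum_{\tau_i\le t_1}h_i^2\le Ch_0$ with probability at least $0.9$.

When all three events occur, $\|w\|\le K':=K+G(\kappa)p't_1$ on $[0,t_1]$. Duhamel's formula and the heat-kernel gradient bound give $\|b_x\|\le C/\sqrt\delta$ on $[1,t_1]$. Using Lemma 1(2) before time 1 and Lemma 1(4) afterward,

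$$
\sum_{\tau_i\le t_1}\|\Omega_i\|\le G(\kappa)K_2+p't_1+\frac{Ch_0}{\sqrt\delta}.
$$

The last term is at most one if $h_0\le c\sqrt\delta$. Then (10) gives (12) with $\pi_0=0.7$. ∎

**Proof of Theorem 2(c).** Write $p/p_0=1-4\theta$. Consider the event

$$
|S(\tau)-p\tau|\le\rho\quad\text{on }[0,t_1], \tag{14}
$$

where $t_1$ and $\rho\le1$ will be chosen in that order.

On this event, (11) gives $\|w\|\le K':=K+G(\kappa)(p/\sigma+2)$. The reaction term for $b$ is thus bounded. Duhamel's formula and the $L^\infty$ operator bound $\|\delta\partial_x^2e^{t\delta\partial_x^2}\|\le C/t$ show that $b(x,\cdot)$ is Hölder continuous with exponent $1/2$ on $[1,t_1]$, uniformly in $x$, $\delta$ and $L$.

Suppose $\|b\|\le B$ from some time $\tau'\ge1$ until $t_1$. By Lemma 1(2),

$$
w(x,\tau)\le K'e^{-\sigma(\tau-\tau')}+G(B)\int_{(\tau',\tau]}e^{-\int_s^\tau a(b)}\,\iota(b(x,s))\,dS(s).
$$

Approximate the integrand by a step function with mesh $\sqrt\rho$. By (14), replacing $dS$ by $p\,ds$ changes the last term by at most $C(t_1)\rho^{1/4}$. Since $\int a\,e^{-\int a}\le1$,

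$$
w(x,\tau)\le W_B+K'e^{-\sigma(\tau-\tau')}+C(t_1)\rho^{1/4},\qquad W_B=pG(B)\max_{b\le B}\frac{\iota(b)}{a(b)} .
$$

The definition of $p_0$ gives $W_B(1-B/\kappa)\le1-4\theta$.

Choose $t_2\ge0$ with $K'e^{-\sigma t_2}\le\theta$, and require $C(t_1)\rho^{1/4}\le\theta$. Put $\Delta=\theta\kappa/K'$. After time $\tau'+t_2$,

$$
w(1-y/\kappa)-1\le-\theta\qquad\text{for }B-\Delta\le y\le B .
$$

Hence $\max(Be^{-\theta t},B-\Delta)$, with $t$ counted from $\tau'+t_2$, is a supersolution for $b$.

Choose $B_2<\kappa$ with $\log B_2+K'/\sigma\le v_0$. If $B>B_2$, the bound $B$ improves to $\max(B-\Delta,B_2)$ within time $t_2+\theta^{-1}\log(\kappa/B_2)$. Starting from $B=\kappa$, we reach $B_2$ by time

$$
t_1=1+\lceil\kappa/\Delta\rceil\big(t_2+\theta^{-1}\log(\kappa/B_2)\big).
$$

This $t_1$ does not depend on $\rho$, so we can now fix $\rho$.

If $p\tau_d\le\rho/2$ and $h_0$ is below some constant $h_1$, then (3) shows that (14) has probability at least $1/2$. Lemma 2 applies. For $h_0\ge h_1$, part (a) already gives a uniform bound. ∎

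### 4.3 Long-lived bands

**Proof of Theorem 2(d).** Fix $\Lambda$ so large that Proposition 1 holds and the steady band has $\langle b\rangle>\varepsilon$. We use the rescaled space variable of Section 3, and constants may now depend on $\Lambda$. Fix a small $r$ in (9).

Divide time into blocks of length $t_0$. Within a block, put $M(t)=\Delta S(t)-pt$. Call the block *regular* if $|M|\le\rho$ throughout and it contains at most $2p(t_0+\tau_p)/(\alpha h_0)$ storms. If $p\tau_d\le\rho/2$, Section 2.2 shows that a block is irregular with probability at most $Ce^{-c/h_0}$.

Suppose a regular block starts within distance $r$ of $\mathcal O$. Write $J(b)=\iota(b)/\langle\iota(b)\rangle$. Then

$$
w(t)=w(0)+\int_0^t\big(pJ(b)-a(b)w\big)\,ds+\mathcal E(t),
$$

$$
\mathcal E(t)=\int_0^tJ(b)\,dM+\sum_{\tau_i\le t}\big(\Omega_i-\alpha h_iJ(b)\big).
$$

By Lemma 1(3) and the bound on the number of storms, the sum is at most $CL/h_0$ in absolute value.

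The kicks in the block have bounded total size, so $\|w\|_{L^2}\le C$. Multiplying the biomass equation by $b_\tau$ gives

$$
\|b_x(t)\|_{L^2}^2+\int_0^t\|b_\tau\|_{L^2}^2\le\|b_x(0)\|_{L^2}^2+\int_0^t\|\beta w-b\|_{L^2}^2\le C .
$$

Since $\|\partial_\tau J(b)\|_{L^2}\le C\|b_\tau\|_{L^2}$, integration by parts bounds $\int J\,dM$ by $C\rho$ in $L^2$. Therefore

$$
\sup_{t\le t_0}\|\mathcal E(t)\|_{L^2}\le C(\rho+L/h_0).
$$

The pair $(w-\mathcal E,b)$ solves (5) with the additional terms $-a\mathcal E$ and $\beta\mathcal E$. Duhamel's formula and the weakly singular Gronwall inequality [16, Section 7.1] show that $(w,b)$ stays within $C(\rho+L/h_0)$, in $X$, of the solution of (5) with the same initial state.

Choose $\rho$ and the upper bound on $L/h_0$ so that this error is at most $r/2$. By (9), the block ends within distance $r$ of $\mathcal O$. If $r$ was chosen small enough, $\langle b\rangle>\varepsilon$ throughout the block.

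Start from $z_*$, which is an admissible initial state because $W\le m/\sigma<1/f$. Collapse cannot begin before the first irregular block, so

$$
\mathbb P(T^-<nt_0)\le Cn\,e^{-c/h_0}.
$$

For small $h_0$ this gives $\mathbb ET^-\ge e^{c_\Lambda/h_0}$.

With regularly spaced equal storms, $|M|\le\alpha h_0$. For small $h_0$ every block is regular, so $T^-=\infty$. ∎

## 5 Discussion

The results separate two questions about resilience. Under random storms, the eventual fate of vegetation is decided by $\mathrm{MAP}_c$ alone, and no pattern lowers that threshold. Patterns can instead delay collapse by an exponentially long time, at rainfall as low as about one quarter of $\mathrm{MAP}_c$ for the default parameters. With regular storms the same bands last forever. In the regime of Theorem 2(d), randomness alone therefore raises the rainfall needed for permanent survival from less than 2.78 to 10.95 cm/year.

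Storm depth has two opposing effects at fixed mean rainfall. Deeper storms are rarer, which makes droughts more likely. Shallower storms produce shorter runoff, and water harvesting fails once runoff is short compared with seed dispersal. The ratio of these two distances is proportional to $h_0/\sqrt\delta$, and survival is longest, on the logarithmic scale, when this ratio is of order one. The collapse simulations in [4] have $h_0/\sqrt\delta$ between about 28 and 140, and they display only the first effect. We have not evaluated the constants that locate the crossover.

Several limitations remain.

- For $\delta>0$, the lower bound requires short dry seasons and a band spacing that is a small multiple of the runoff distance. This determines the order of $\log\mathcal T$, but not the lifetime at every spacing.
- For the strongly seasonal rain of [4], Theorems 1, 2(a) and 2(b) apply in full, but our lower bound requires $\delta=0$.
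- We have not proved that shortening the rainy season always shortens survival.
- We have not treated $p=\sigma$, the saturating uptake of [5], or the order of the lifetime for $p_F\le p\le p_M$ with $\delta>0$.

A stability theory for seasonally forced, migrating bands would address the first two points.

## Appendix A. Thresholds for the default parameters

For the default parameters,

$$
g(b)=\frac{(b+0.1)(40-b)}{10(1+b)(3+b)},\qquad g'(0)>0 .
$$

The equation $mg=1$ has a double positive root when $m$ is the larger solution of $1608.01m^2-3152m+400=0$. Thus $m_F\approx1.8238$, and $p_F$ corresponds to about 2.663 cm/year.

Partial fractions give

$$
10\,b\,g(b)=-b+43.9+\frac{18.45}{b+1}-\frac{187.05}{b+3}.
$$

Taking $B=2$ in the definition of $m_M$,

$$
m_M\le\frac{20}{85.8+18.45\log3-187.05\log(5/3)}<1.902 .
$$

So (H) holds, and $p_M$ corresponds to less than 2.78 cm/year. At 8 cm/year we have $p>0.547$, and

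$$
\phi b_M=\frac{(p/m_M-f)(1+b_M)}{1-f}>0.2 .
$$

It remains to show that $p_0=p_F$. The function

$$
\frac1{\iota\nu}=2b+2.8+\frac{0.72}{b+0.1}
$$

is convex and equals 10 at $b=0$ and $b=3.5$. Hence $G(B)=10$ for $B\le3.5$. For $b\ge3.5$ this function has slope less than 2, and $\nu(b)\le1/8$. For $B\ge3.5$ it follows that $G(B)\le10+(B-3.5)/4$, so

$$
G(B)\Big(1-\frac B{40}\Big)\le\frac{(36.5+B)(40-B)}{160}\le10\Big(1-\frac{3.5}{40}\Big).
$$

The ratio $\iota/a$ attains its maximum at $b=\sqrt{2.61}-0.1<3.5$. The supremum defining $1/p_0$ can therefore be restricted to $B\le3.5$. There it is at most $10\max g=1/p_F$. Since $p_0\le p_F$ always, equality follows.

## Appendix B. Bands without seed dispersal

We prove Theorem 3. Start with a band that covers a small fraction $\vartheta$ of the domain, with $b=0$ elsewhere. Since $\delta=0$, the support of $b$ never changes.

Consider a time interval of fixed length containing at most $C/h_0$ storms, with total rain at most $C$. By Lemma 1(5), replacing each kick by $\alpha h_i\iota(b)/f$ causes a total error of at most $C\vartheta(1+\varrho)$ at every point.

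**Case (i).** The planar system

$$
w'=(p/f)\iota(b)-a(b)w,\qquad b'=\beta(b)w-b
$$

has the equilibrium $(W(b_+),b_+)$ with $m=p/f$. Its Jacobian has trace $-a-Wb_+/\kappa<0$ and determinant $-aF_b>0$. The equilibrium therefore has the contraction property (9).

Start the band at this equilibrium. On a regular block, $b_\tau$ is bounded in the band. Integration by parts as in Section 4.3 shows that each point follows the planar system with error at most $C(\rho+\vartheta(1+\varrho))$.

For small $\rho$ and $\vartheta$, the whole band stays near the equilibrium until the first irregular block. Taking $\varepsilon<\vartheta b_+/2$ gives the result.

**Case (ii).** Let $\Psi'=a/\beta$ and $D(b)=a(b)/(1-b/\kappa)$. At each point of the band, the quantity $\Phi=w+\Psi(b)$ jumps by $\Omega$ at storms. Between storms it satisfies $\Phi'=-D(b)$.

Put $b_1=0.7$ and start the band with $b=5>b_1e^{\tau_p}$. Suppose that $b$ first reaches $b_1$ at a given point at time $\tau$. Since $b_\tau\ge-b$, we have $\tau>\tau_p$ and

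$$
b_1\le b(\tau-t)\le b_1e^t\qquad\text{for }0\le t\le\tau_p .
$$

The left derivative of $b$ at $\tau$ is nonpositive, so $w(\tau-)\le(1-b_1/\kappa)^{-1}$. As $\Psi$ is increasing and $w\ge0$, the change in $\Phi$ over $[\tau-\tau_p,\tau)$ is at most $w(\tau-)$. The kicks in that window must therefore satisfy

$$
\sum\Omega_i\le\frac1{1-b_1/\kappa}+\frac{\sigma\tau_p+\gamma b_1(e^{\tau_p}-1)}{1-b_1e^{\tau_p}/\kappa}<3.58 . \tag{15}
$$

Every such window has expected rain $p\tau_p$, whatever the seasonality, and lies within two consecutive periods. By Section 2.2, except with probability $Ce^{-c/h_0}$, the cumulative rain over those two periods stays within $\rho$ of its mean and there are at most $C/h_0$ storms. In that case,

$$
\sum\Omega_i\ge\frac{\iota(b_1)}f(p\tau_p-2\rho)-C\vartheta(1+\varrho).
$$

For $p\ge0.42$ we have $\iota(b_1)p\tau_p/f>3.60$. This contradicts (15) when $\rho$ and $\vartheta$ are small.

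Thus, with $\varepsilon<\vartheta b_1$, we have $\mathbb P(T^-<n\tau_p)\le Cn\,e^{-c/h_0}$, which proves the claim. ∎
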